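\documentclass{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Oscillating Domain-Walls in Gauss-Bonnet and Lovelock Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a spherical domain wall (DW) of constant tension in a $D$-dimensional Lovelock bulk with non-negative couplings can have both a minimum and a maximum bounce. No reflection symmetry is assumed. The exact effective potential can have a well only if the DW encloses the lower of two different vacua. Conversely, at every order $N\geq 2$, each pair of different vacua admits radially stable static DWs and oscillating DWs outside a black hole, except for $N=2$, $6\leq D\leq 15$ and for $N=3$, $D=8$. This list of exceptions is sharp. In Einstein-Gauss-Bonnet (EGB) gravity with unequal non-negative vacuum energies, oscillating DW universes exist precisely for $D=5$ and $D\geq 16$. In five dimensions this proves a criterion conjectured by Lin, Wang and Yeh, with the correction that the bubble cannot be empty.
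\end{abstract}

\maketitle

Let $\Sigma$ be an $n$-dimensional timelike domain wall (DW) of constant tension $\sigma>0$, separating two regions $\mathcal{M}_1$ and $\mathcal{M}_2$ of a bulk of dimension $D=n+1\geq4$. The regions share their gravitational couplings but may differ in vacuum energy. The action is
\begin{equation}
S=\frac{1}{2\kappa^2}\sum_{i=1,2}\int_{\mathcal{M}_i}d^{n+1}x\sqrt{-g}\Big(R-2\Lambda_i+\sum_{j=2}^{N}\alpha_j\mathcal{L}_j\Big)+S_B-\sigma\int_\Sigma d^nx\sqrt{-\gamma},
\end{equation}
in which $\mathcal{L}_j$ is the Lovelock density of order $j$, $S_B$ is the corresponding boundary term \cite{Lov}, and $2N\leq n$. The Gauss-Bonnet (GB) term is $\mathcal{L}_2$, so $N=2$ is Einstein-Gauss-Bonnet (EGB) gravity. The spherical vacuum solution on each side is \cite{BD}
\begin{equation}
ds_i^2=-f_i\,dt^2+\frac{dr^2}{f_i}+r^2d\Omega_{n-1}^2,\qquad f_i=1-r^2\psi_i,\qquad h(\psi_i)=\lambda_i+\frac{\mu_i}{r^n}. \label{bulk}
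\end{equation}
Here $\lambda_i=2\Lambda_i/[n(n-1)]$, $\mu_i$ is the mass parameter, and
\begin{equation}
h(\psi)=\sum_{j=1}^Nc_j\psi^j,\qquad c_1=1,\qquad c_j=\alpha_j\prod_{l=2}^{2j-1}(n-l),\qquad c_N>0 .
\end{equation}
We also write $\tilde\alpha=c_2$.

Throughout, we assume $\mu_i\geq0$ and that for some $\psi_*\leq0$
\begin{equation}
h(\psi)=h(\psi_*)+\sum_{j=1}^Nd_j(\psi-\psi_*)^j,\qquad d_1>0,\quad d_j\geq0,\qquad \lambda_i\geq h(\psi_*). \label{hyp}
\end{equation}
We take the roots $\psi_i\geq\psi_*$ of (\ref{bulk}), which form the Einstein branch. Condition (\ref{hyp}) implies $c_j\geq0$, and it holds with $\psi_*=0$ whenever $c_j\geq0$ and $\lambda_i\geq0$. In EGB gravity with $\tilde\alpha>0$ it holds for all $\lambda_i>-1/(4\tilde\alpha)$, that is, for every non-degenerate vacuum. Since $2N\leq n$, the function
\begin{equation}
k(\psi)=\Big(\frac n2-1\Big)h'-\psi h''=\sum_j j\Big(\frac n2-j\Big)d_j(\psi-\psi_*)^{j-1}+|\psi_*|h''
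\end{equation}
has non-negative coefficients in powers of $\psi-\psi_*$. Therefore
\begin{equation}
h'>0,\qquad h''\geq0,\qquad k>0,\qquad k'\geq0\qquad(\psi\geq\psi_*). \label{pos}
\end{equation}

A DW at $r=a(\tau)$, with $\tau$ its proper time, is a closed Friedmann-Robertson-Walker universe of scale factor $a$. Let $x_i$ be the derivative of $\ln r$ on side $i$ along the unit normal pointing from $\mathcal{M}_1$ to $\mathcal{M}_2$, and put $H=(1+\dot a^2)/a^2$. The generalized Israel conditions \cite{Davis} take the form \cite{CEGG,Bueno}
\begin{equation}
h(H-x_i^2)=\lambda_i+\frac{\mu_i}{a^n},\qquad \int_{x_2}^{x_1}h'(H-s^2)\,ds=Q\equiv\frac{\kappa^2\sigma}{n-1}. \label{junc}
\end{equation}
The remaining, angular, condition is the $\tau$-derivative of the last equation divided by $\dot a$. From now on $\int$ runs from $x_2$ to $x_1$, and $[\,\cdot\,]$ denotes the value at $s=x_1$ minus the value at $s=x_2$. Functions of $\psi$ are evaluated at $\psi=H-s^2$, and $h_i'=h'(\psi_i)$. For a function $\phi(\psi)$ and $x_1x_2\neq0$ we define
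\begin{equation}
L(\phi)=\int \phi'\,ds+\Big[\frac{\phi}{2s}\Big].
\end{equation}
When $x_1>x_2>0$, an integration by parts gives $L(\phi)=-\frac12\int \phi\,s^{-2}ds$.

We first show that (\ref{junc}) defines a unique smooth potential. Reversing the normal exchanges the sides and the signs of both $x_i$, so at a given radius we may label the sides such that $\psi_1\leq\psi_2$. As $Q>0$ requires $x_1>x_2$, we then have $x_1>0$, and $\mathcal{M}_1$ is an interior, $r<a$. The region $\mathcal{M}_2$ is an exterior if $x_2>0$ and a second interior if $x_2<0$. By (\ref{pos}), $L(h')$ is negative in the first case and positive in the second, while $2x_2L(h')\to-h_2'$ as $x_2\to0$. Thus $x_2L(h')<0$ in all cases.

Put $H=\psi_2+x_2^2$ and $x_1=(x_2^2+\psi_2-\psi_1)^{1/2}$. The integral in (\ref{junc}) becomes a function of $x_2$, with derivative $2x_2L(h')<0$ as long as $x_1>x_2$. It diverges as $x_2\to-\infty$. For $x_2>0$ it equals $\frac12\int_{\psi_1}^{\psi_2}h'(\psi)(H-\psi)^{-1/2}d\psi$, which tends to zero as $x_2\to\infty$. Hence there is exactly one solution. The Jacobian of (\ref{junc}) with respect to $(H,x_1,x_2)$ is $4h_1'h_2'x_1x_2L(h')\neq0$, so the solution is smooth in $a$ and in the parameters. The motion is governed by
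\begin{equation}
\dot a^2+V(a)=0,\qquad \ddot a=-\tfrac12V'(a),\qquad V(a)=1-a^2H(a).
\end{equation}
A change in the sign of $\sigma$ reverses both $x_i$ and leaves $V$ unchanged. By a \emph{well} we mean a local minimum of $V$ at which $V\leq0$. A stable static DW needs a well, and so does a DW that oscillates between a minimum and a maximum bounce.

Mazharimousavi and Halilsoy \cite{MH} obtained $V$ for $N=2$, $\lambda_i=0$ and $\mu_1=\mu_2$. Their plots showed a minimum bounce but no maximum one, and they pointed to the Lovelock hierarchy as the next step. Kokubu, Maeda and Harada \cite{KMH} proved that static, reflection-symmetric, spherical shells of pure tension are unstable on the Einstein branch of EGB gravity. Tensionless shells in five dimensions, for the vacua allowed here, oscillate only on the other branch \cite{GGGW}. Static EGB bubbles around black holes have been studied as instantons in \cite{GH}. Closest to our problem is the numerical work of Lin, Wang and Yeh \cite{LWY}. They reported ``breathing'' bubbles with an empty interior in five dimensions, and conjectured that breathing occurs when the inner cosmological constant is the smaller one, and not in the opposite case. Below we treat all orders and dimensions analytically.

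Suppose that $V'(a_0)=0$ and $H>0$ at $a_0$, as is the case in a well. Introduce $z=(a_0/a)^n$ and $w_i=\mu_i/a_0^n$, so that the first equation in (\ref{junc}) has right-hand side $\lambda_i+w_iz$. Subscripts $z$ and $s$ will denote derivatives. At $z=1$,
\begin{equation}
H_z=\eta\equiv\frac{2H}{n}>0,\qquad -V''(a_0)=n^2H_{zz}+2(n-2)H. \label{crit}
\end{equation}
With $\xi_i=\partial_zx_i$, one differentiation of (\ref{junc}) gives
\begin{equation}
h_i'(\eta-2x_i\xi_i)=w_i,\qquad \eta\int h''ds+[h'\xi]=0, \label{first}
\end{equation}
and a second gives
\begin{gather}
h_i''(\eta-2x_i\xi_i)^2+h_i'\left(H_{zz}-2\xi_i^2-2x_i\partial_z\xi_i\right)=0, \label{sec}\\
H_{zz}\int h''ds+\eta^2\int h'''ds+\big[2h''\xi(\eta-s\xi)+h'\partial_z\xi\big]=0 .
\end{gather}
For $x_2\neq0$ we eliminate $\partial_z\xi_i$ and find
\begin{equation}
L(h')H_{zz}+\eta^2L(h'')=\Big[\frac{h'\xi^2}{s}\Big]. \label{master}
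\end{equation}

Consider first $x_2<0$. The relation $[sh'']=\int(h''-2s^2h''')ds$ implies $(\frac n2-1)L(h')-HL(h'')=L(k)+\frac12\int h''ds$. Equations (\ref{crit}) and (\ref{master}) then yield
\begin{equation}
-L(h')V''(a_0)=n^2\Big(\frac{h_1'\xi_1^2}{x_1}+\frac{h_2'\xi_2^2}{|x_2|}\Big)+4H\Big(L(k)+\frac12\int h''ds\Big).
\end{equation}
Both $L(h')$ and $L(k)$ are positive by (\ref{pos}), so $V''(a_0)<0$. If $x_2=0$, then $\psi_2=H$ and (\ref{sec}) gives directly $-V''(a_0)=2n^2\xi_2^2+4Hk(H)/h'(H)>0$. A well therefore requires $x_1>x_2>0$, which we assume from here on.

To treat this case we slice the DW into layers labelled by $s\in[x_2,x_1]$, and assign to each layer its own mass and vacuum energy. Define
\begin{equation}
y(s)=h_1'\xi_1+\eta\int_s^{x_1}h''(H-t^2)\,dt,\qquad \xi=\frac{y}{h'},\qquad b=\eta-2s\xi,\qquad w=h'b,\qquad \lambda=h-w. \label{layer}
\end{equation}
By (\ref{first}), the functions $\xi,w,\lambda$ take the values $\xi_i,w_i,\lambda_i$ at $s=x_i$. It is convenient to introduce also
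\begin{equation}
u=nb-2\psi,\qquad v=2n(\psi-b)-n^2b^2\frac{h''}{h'},\qquad g(\psi)=h-\frac2n\psi h'. \label{uv}
\end{equation}
Note that $g'=2k/n>0$. Using $H=\psi+s^2$ we obtain $\xi=(2s^2-u)/(2ns)$ and
\begin{equation}
y_s=-\eta h'',\qquad w_s=-2y,\qquad \lambda_s=2y-2sh'=-\frac{h'}{ns}\left(2(n-1)s^2+u\right),\qquad \frac{h'u}{n}=g(\psi)-\lambda. \label{ode}
\end{equation}
The first of these leads to the identity
\begin{equation}
-\frac{d}{ds}\Big(\frac{y^2}{sh'}\Big)-\frac{\eta^2h''}{2s^2}=\frac{h'}{2s^2}\Big(2\xi^2-b^2\frac{h''}{h'}\Big).
\end{equation}
We integrate it and compare with (\ref{master}) and (\ref{crit}). The curvature of the potential turns out to be an average over the layers with a positive weight,
\begin{equation}
-V''(a_0)=\frac{\int T\,h's^{-2}ds}{\int h's^{-2}ds}, \label{avg}
\end{equation}
where
\begin{equation}
T=2n^2\xi^2-n^2b^2\frac{h''}{h'}+2(n-2)H=v+\frac{u^2}{2s^2}+2(n-1)s^2. \label{T}
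\end{equation}
Equation (\ref{avg}) is exact for any tension. The layers have three properties.

(a) \emph{The mass $w(s)$ is non-negative.} This is true at both ends, and at an interior minimum $y=0$, so that $w=\eta h'>0$.

(b) \emph{Every stationary point of $\lambda(s)$ is a strict maximum, and hence $\lambda(s)\geq\min(\lambda_1,\lambda_2)$.} Indeed, $\lambda_s=0$ means $\xi=s$, and then $\eta-2s^2=b\geq0$ by (a). At such a point $\lambda_{ss}=-2h'-2h''(\eta-2s^2)<0$.

(c) \emph{If $u\leq0$, then $v\geq0$ and $T>0$.} In this case $0\leq b\leq2\psi/n$, so that $v\geq(2n-4)\psi-4\psi^2h''/h'=4\psi k/h'\geq0$.

Now let $\lambda_1\geq\lambda_2$. If $\lambda_s$ were negative at $x_2$, it would stay negative by (b), giving $\lambda_1<\lambda_2$. Thus $\lambda_s(x_2)\geq0$, and (\ref{ode}) shows that $u(x_2)<0$. All layers have $\psi\leq\psi_2$ and $\lambda\geq\lambda_2$, so that
\begin{equation}
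g(\psi)-\lambda\leq g(\psi_2)-\lambda_2<0 .
\end{equation}
Consequently $u<0$ in every layer, and $V''(a_0)<0$ by (c) and (\ref{avg}).

The first form of $T$ excludes two further cases. For $N=1$ it is manifestly positive. For $N=2$ and $\mu_1=0$ we have $\xi_1=\eta/(2x_1)>0$, so $y>0$ and $0\leq b<\eta$ in every layer. By (b), $h'^2=1+4\tilde\alpha(\lambda+w)>2h''w$, which says that $bh''/h'<1/2$. Since $n\geq4$, it follows that $n^2b^2h''/h'<nH\leq2(n-2)H$, and again $T>0$. We have proved the following.

\medskip
\textbf{I.} \emph{At the bottom of any well the DW separates an interior from an exterior, and the interior has the strictly lower vacuum energy. There is no well if $\lambda_1=\lambda_2$, whatever the order, dimension, masses and tension. There is none in Einstein gravity, and none in EGB gravity if the interior mass vanishes.}
\medskip

This extends the spherical instability theorem of \cite{KMH}, for non-negative masses, to all Lovelock orders and to unequal masses. It also shows that no Lovelock term obeying (\ref{hyp}) can make the DW of \cite{MH} oscillate. The empty breathing bubbles of \cite{LWY}, which were found by integrating an auxiliary Hamiltonian system, cannot be solutions of the junction conditions.

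Next we construct wells for $N\geq2$ and any prescribed $\lambda_1<\lambda_2$. With $b=(h-\lambda)/h'$, we regard $u$ and $v$ as functions of $(\psi,\lambda)$. From (\ref{uv}),
\begin{equation}
u=\frac{\sum_j(n-2j)c_j\psi^j-n\lambda}{h'},\qquad v=nb\,\partial_\psi u-nu .
\end{equation}
Let $J\geq1$ be the largest index with $(n-2J)c_J>0$. As $\psi\to\infty$ we have $b/\psi\to1/N$ and, uniformly for bounded $\lambda$,
\begin{equation}
u\simeq\frac{(n-2J)c_J}{Nc_N}\,\psi^{J+1-N}>0,\qquad \frac vu\to-\omega,\qquad \omega=\frac{n(2N-J-1)}{N}. \label{asym}
\end{equation}
We need a number $\rho>0$ satisfying
\begin{equation}
\frac1\rho+(n-1)\rho<\omega. \label{rho}
\end{equation}
If $n=2N$, then $J\leq N-1$ and $\omega\geq n$. The choice $\rho=1/(n-2)$ works, because the left-hand side is $n-1+1/(n-2)<n$. If $n>2N$, then $J=N$, and the best choice $\rho=1/\sqrt{n-1}$ works exactly when
\begin{equation}
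n\Big(1-\frac1N\Big)>2\sqrt{n-1}. \label{dim}
\end{equation}
This holds for $n\geq15$ when $N=2$, for $n\geq8$ when $N=3$, and for all $n>2N$ when $N\geq4$. The only exceptions are
\begin{equation}
N=2,\ \ 6\leq D\leq15\qquad\text{and}\qquad N=3,\ \ D=8, \label{exc}
\end{equation}
and for them the strict reverse of (\ref{dim}) holds.

Outside (\ref{exc}), choose a large $\psi_1$ and set
\begin{equation}
x_1^2=\frac\rho2\,u(\psi_1,\lambda_1),\qquad H=\psi_1+x_1^2,\qquad \eta=\frac{2H}{n},\qquad w_1=h(\psi_1)-\lambda_1 .
\end{equation}
Fix $\xi_1$ from the first equation in (\ref{first}), and use (\ref{layer}) to define the layers for $s<x_1$. While $\lambda(s)$ remains in $[\lambda_1,\lambda_2]$ we have $u>0$, and (\ref{ode}) gives $d\lambda/d\psi\geq h'/2$ along the layers. Hence $\lambda$ reaches $\lambda_2$ at a point $s=x_2$ with
\begin{equation}
0<x_1^2-x_2^2\leq\frac{2(\lambda_2-\lambda_1)}{h'(\psi_1)}=O(\psi_1^{1-N})=o(x_1^2),
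\end{equation}
where the last step uses (\ref{asym}) and $J\geq1$. In particular $x_2>0$. We now define
\begin{equation}
Q=\int h'ds>0,\qquad a_0=H^{-1/2},\qquad \mu_i=a_0^nw(x_i). \label{par}
\end{equation}
Both masses are positive for large $\psi_1$. With these parameters (\ref{junc}) holds at $a_0$, and $V(a_0)=0$. Moreover $(\eta,\xi(x_1),\xi(x_2))$ solves the linearized system (\ref{first}), whose solution is unique. So $H_z=\eta$ and $V'(a_0)=0$. Finally, $2s^2/u\to\rho$ uniformly over the layers as $\psi_1\to\infty$, and by (\ref{T})
\begin{equation}
\frac Tu\to-\omega+\frac1\rho+(n-1)\rho<0 .
\end{equation}
Equation (\ref{avg}) gives $V''(a_0)>0$, and the DW is static and radially stable.

This DW lies outside a black hole. At the wall, $f_i(a_0)=a_0^2x_i^2>0$. Along each bulk solution $r\,df_i/dr=r^2u$ has the sign of $g(\psi_i)-\lambda_i$, which decreases with $r$. Hence $f_i$ is positive on a single interval, and this static region contains $a_0$. It remains to see that $f_1<0$ near $r=0$. For $n>2N$ this is clear, since $f_1\to-\infty$. For $n=2N$ we have $f_1(0)=1-(\mu_1/c_N)^{1/N}$ and $\mu_1=w_1/H^N$. From (\ref{asym}),
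\begin{equation}
w_1-c_NH^N\simeq\big(1-\rho(N-J)\big)c_J\psi_1^J>0,
\end{equation}
because $\rho(N-J)\leq1/2$. Thus $f_1(0)<0$, and a horizon hides the singularity.

To obtain oscillations, multiply both masses by $(1+\epsilon)^{n/2}$. Since $H$ depends on $a$ only through $\mu_i/a^n$, the new potential is
\begin{equation}
V_\epsilon(a)=(1+\epsilon)\,V\big(a/\sqrt{1+\epsilon}\big)-\epsilon. \label{scale}
\end{equation}
Its value at the local minimum is $-\epsilon$. For small $\epsilon>0$ there are two simple turning points near $a_0$, and $a(\tau)$ is periodic. These properties survive small changes of all parameters, which establishes our second result.

\medskip
\textbf{II.} \emph{Let $N\geq2$, with $(N,D)$ not in (\ref{exc}). For every pair of vacua $\lambda_1<\lambda_2$ there are a positive tension and positive masses for which a static DW is radially stable. For a non-empty open set of $(\sigma,\mu_1,\mu_2)$ the DW oscillates forever between a minimum and a maximum bounce, staying in the static region outside a black hole.}
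\medskip

The exceptions (\ref{exc}) are not an artifact of the construction. Take one of them, with $\lambda_1,\lambda_2\geq0$, and consider any stationary point of $V$ with $x_1>x_2>0$. By (a) and (b), each layer has $\psi\geq0$ and $0\leq b\leq h/h'$. Layers with $u\leq0$ have $T>0$ by (c). In the others $\psi>0$ and $2\psi/n<b\leq h/h'$, and (\ref{T}) gives
\begin{equation}
T\geq F\equiv v+2\sqrt{n-1}\,u .
\end{equation}
At fixed $\psi$ the function $F$ is concave in $b$, and it is non-negative at $b=2\psi/n$ by (c). It is therefore enough to show that $F>0$ at $b=h/h'$, which corresponds to $\lambda=0$. There $F/u\to2\sqrt{n-1}-\omega>0$ as $\psi\to\infty$, by (\ref{asym}). Every layer has $h(\psi)\geq\min(\lambda_1,\lambda_2)$, so no well exists once both vacuum energies are large enough.

For $N=2$ they need not be large. Put $\theta=1/h'(\psi)\in(0,1)$. Then $h/h'=\psi(1+\theta)/2$ and $\psi h''/h'=1-\theta$. With $\nu=\sqrt{n-1}-n/4$, we find at $b=h/h'$
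\begin{equation}
\frac F\psi=(n-4)\nu-n(1-\nu)\theta+\frac{n^2}{4}(\theta^2+\theta^3)\geq(n-4)\nu-(1-\nu)^2 .
\end{equation}
For $n=5$ the last expression equals $11/16$. The function $\nu-1/(n-4)$ is concave for $n>4$, and it equals $\sqrt5-2>0$ at $n=6$ and $\sqrt{13}-18/5>0$ at $n=14$. For $6\leq n\leq14$ we thus have $(n-4)\nu>1$ and $0<\nu<1$, so $F>0$ once more. Together with I and II this gives the classification.

\medskip
\textbf{III.} \emph{For $N\geq2$, every pair of different vacua admits an oscillating DW if and only if $(N,D)$ is not in (\ref{exc}). In EGB gravity with $\lambda_1,\lambda_2\geq0$, oscillating DWs exist if and only if $\lambda_1\neq\lambda_2$ and either $D=5$ or $D\geq16$. In $D=5$ the criterion $\lambda_1\neq\lambda_2$ is necessary and sufficient for all non-degenerate vacua, including anti-de Sitter ones.}
\medskip

A five-dimensional example can be checked by hand. In units $2\tilde\alpha=1$, take the exact values
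\begin{equation}
H=9.64,\qquad x_1=0.81,\qquad x_2=0.8,\qquad y(x_1)=-0.8607 .
\end{equation}
Then (\ref{layer}) gives $y(x_2)=-0.8125$, $w_1=49.516732$ and $w_2=49.5$. The exterior is asymptotically flat, $\lambda_2=0$, and $\lambda_1\approx-0.1776$. From (\ref{par}) we get $Q\approx0.0999$, $\mu_1\approx0.53284$, $\mu_2\approx0.53266$ and $a_0^2\approx0.104$, while the horizon is at $r^2\approx0.033$. Equations (\ref{master}) and (\ref{crit}) give $V''(a_0)\approx0.53>0$.

The universes built so far are small on the scale of the couplings. Anti-de Sitter vacua allow large ones, and do so even in the exceptional dimensions. Take $N=2$ and $2\tilde\alpha=1$, and let $p_i=\sqrt{1+4\tilde\alpha\lambda_i}$ satisfy
\begin{equation}
0<p_1<p_2<1,\qquad p_1^2(1-p_1)<p_2^2(1-p_2). \label{ads}
\end{equation}
The second condition is automatic if $p_2\leq2/3$. Choose $y(x_1)=-\delta$, so that $y(x_2)=-\delta+\eta(x_1-x_2)$. The conditions $\lambda(x_i)=\lambda_i$ become
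\begin{equation}
h_i'^2=p_i^2+2\eta h_i'-4x_iy(x_i),\qquad h_i'=1+H-x_i^2,\qquad \eta=\frac{2H}{n}.
\end{equation}
At $H=\delta=0$ they are solved by $x_i=\sqrt{1-p_i}$, with $x_1>x_2>0$. The Jacobian with respect to $(x_1,x_2)$ is diagonal there, with entries $-4x_ip_i\neq0$, so the solution extends smoothly to small $H$ and $\delta$. At $H=0$ and small $\delta>0$ we have $w_i=2\delta x_i>0$, and (\ref{master}) reads
\begin{equation}
L(h')H_{zz}=\delta^2\Big(\frac{1}{x_1h_1'}-\frac{1}{x_2h_2'}\Big)>0
\end{equation}
by (\ref{ads}). Since $L(h')<0$, the quantity $n^2H_{zz}+2(n-2)H$ is negative. At fixed $\delta$ these strict inequalities persist for small $H>0$. Then (\ref{par}) defines a stable static DW whose radius $H^{-1/2}$ is as large as we please. The interior mass is also large, so a horizon is present. Applying (\ref{scale}), we arrive at the last result.

\medskip
\textbf{IV.} \emph{In EGB gravity in any dimension $D\geq5$, vacua obeying (\ref{ads}) admit stable static and oscillating DWs of arbitrarily large radius outside a black hole.}
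\medskip

In conclusion, a four-dimensional universe on a DW of pure tension can avoid both the big crunch and endless expansion in a five-dimensional EGB bulk on the Einstein branch. For suitable tension and masses this happens whenever the two vacuum energies differ, and it never happens when they are equal. These statements concern the exact classical theory, since the bulk curvature in our examples is at least comparable with the scale set by the couplings. Stability has been established against spherical perturbations only. Non-spherical perturbations remain to be studied, as does the full range of vacua that admit wells in the exceptional cases (\ref{exc}).

\begin{thebibliography}{99}

\bibitem{Lov} D. Lovelock, J. Math. Phys. \textbf{12}, 498 (1971); R. C. Myers, Phys. Rev. D \textbf{36}, 392 (1987).

\bibitem{BD} D. G. Boulware and S. Deser, Phys. Rev. Lett. \textbf{55}, 2656 (1985); J. T. Wheeler, Nucl. Phys. B \textbf{273}, 732 (1986).

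\bibitem{Davis} S. C. Davis, Phys. Rev. D \textbf{67}, 024030 (2003); E. Gravanis and S. Willison, Phys. Lett. B \textbf{562}, 118 (2003).

\bibitem{CEGG} X. O. Camanho, J. D. Edelstein, G. Giribet and A. Gomberoff, \emph{Generalized phase transitions in Lovelock gravity}, arXiv:1311.6768, Sec. 4.3.

\bibitem{Bueno} P. Bueno, P. A. Cano, R. A. Hennigar, \'A. J. Murcia and A. Vicente-Cano, \emph{Thin shells in Lovelock and Quasi-topological gravities}, arXiv:2610.18977. For the form used here see also K. Sueto, R. Yoshimoto and P. A. Cano, arXiv:2604.04601, Eqs. (3.7)--(3.9).

\bibitem{MH} S. H. Mazharimousavi and M. Halilsoy, \emph{Domain-Walls in Einstein-Gauss-Bonnet Bulk}, arXiv:1008.2671.

\bibitem{KMH} T. Kokubu, H. Maeda and T. Harada, \emph{Does the Gauss-Bonnet term stabilize wormholes?}, arXiv:1506.08550.

\bibitem{GGGW} C. Garraffo, G. Giribet, E. Gravanis and S. Willison, \emph{Gravitational solitons and $C^0$ vacuum metrics in five-dimensional Lovelock gravity}, arXiv:0711.2992.

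\bibitem{GH} R. Gregory and S.-Q. Hu, \emph{Seeded vacuum decay with Gauss-Bonnet}, arXiv:2305.03006.

\bibitem{LWY} F.-L. Lin, C.-H. Wang and C.-P. Yeh, \emph{Breathing Vacuum Bubbles in Five-Dimensional Gauss-Bonnet Gravity}, arXiv:1003.4402.

\end{thebibliography}

\end{document}
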